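\documentclass{amsart}
\usepackage{amssymb}

\def\cdh{\mathrm{cdh}}
\def\zar{\mathrm{zar}}
\def\oo{\otimes}
\def\Spec{\operatorname{Spec}}
\def\Hom{\operatorname{Hom}}
\def\Pic{\operatorname{Pic}}
\def\Tor{\operatorname{Tor}}
\def\gp{\operatorname{gp}}
\def\sn{\operatorname{sn}}
\def\dlog{\operatorname{dlog}}
\def\tK{\widetilde K}
\def\tT{\widetilde T}
\def\tN{\widetilde N}
\newcommand{\bbH}{\mathbb H}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title[Finite generation of the $K$-theory of graded algebras]
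{Finite generation of the $K$-theory of\\ graded algebras and monoid rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S=S_0\oplus S_1\oplus\cdots$ be a commutative graded $\Q$-algebra.
We make $K_n(S)/K_n(S_0)$ into a graded $S$-module, and prove that it is
finitely generated when $S$ is essentially of finite type over $\Q$.
This settles Gubeladze's conjecture on the nil-groups of affine monoid
rings $R[M]$. If $R$ is regular and contains $\Q$, and $M$ is positive and
not free, then the groups $K_n(R[M])/K_n(R)$ are thin graded $R[M]$-modules,
and they are all finitely generated exactly when $\Omega^1_{R/\Q}$ is.
\end{abstract}

\maketitle

Let $M$ be a positive affine monoid, that is, a finitely generated submonoid
of a lattice having no nonzero invertible elements, and let $R$ be a regular
noetherian ring containing $\Q$. The nil-groups
\[
\tK_n(R[M])=K_n(R[M])/K_n(R)
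\]
are often infinite-dimensional even for $R=\Q$. In \cite{Gub14}, Gubeladze
conjectured that they nevertheless have a finite description. In our words,
his prediction is that $\tK_n(R[M])$ can be made into a finitely generated
multigraded $R[M]$-module, on which the dilation $m\mapsto cm$ of $M$
multiplies degrees by $c$, and which is \emph{thin}: large multiples of any
degree lie outside its support. He verified this for $n=0$. For larger $n$
there is no evident action of $R[M]$ at all, so part of the problem is to
find one.

We construct such an action for every $n$, and determine when the resulting
modules are finitely generated. The following is part of
Theorem \ref{thm:monoid}. A \emph{degree function} on $M$ is a homomorphism
$M\to\N$ which is positive away from $0$.

\begin{thm*}
A degree function on $M$ makes each $\tK_n(R[M])$ into a $\gp(M)$-graded
$R[M]$-module, on which the dilations act semilinearly, and
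\[
\tK_n(R[M])\cong\bigoplus\nolimits_{i\ge0}\Omega^i_{R/\Q}\oo_\Q\tK_{n-i}(\Q[M]).
\]
The module $\tK_n(\Q[M])$ has a finite filtration whose quotients are face
rings $\Q[M\cap F]$, each shifted to a degree outside the linear span of $F$.
In particular it is finitely generated and thin.

If $M$ is not free, the modules $\tK_n(R[M])$ are finitely generated for
all $n$ if and only if $\Omega^1_{R/\Q}$ is a finitely generated $R$-module.
\end{thm*}

Thus the conjecture holds when $R$ is a number field, any field of finite
transcendence degree over $\Q$, or a smooth algebra over such a field.
Some restriction on $R$ was to be expected, since
$\tK_2(k[x,y,z]/(xy-z^2))\cong\Omega^1_{k/\Q}$ by \cite[\S4]{cones}.
The auxiliary choice is also unavoidable: we show in
Proposition \ref{prop:nonnatural} that no graded module structure on
$\tK_1(\Q[M])$ is natural for all homomorphisms of monoids.

Finite generation is not special to monoids. For any commutative graded
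$\Q$-algebra $S=S_0\oplus S_1\oplus\cdots$ we make $K_n(S)/K_n(S_0)$ into a
graded $S$-module, which is finitely generated if $S$ is essentially of finite
type over $\Q$ (Theorem \ref{thm:graded}). For instance, suppose that $S$ is
the homogeneous coordinate ring of an arbitrary projective scheme $X$ over a
number field $k$. Then every $K_n(S)/K_n(k)$ has a rational Hilbert series,
and these groups are all finite-dimensional precisely when $X$ is smooth
(Corollary \ref{cor:hilbert}).

The conjecture grew out of the following results. For seminormal $M$ one has
$\tK_0(R[M])=0$ (see \cite{Gub88}, \cite{BG}), whereas $\tK_1(R[M])$ can be
nonzero for normal $M$, by Srinivas \cite{Sr} and Gubeladze \cite{Gub95}.
Gubeladze's nilpotence theorem \cite{Gub05}, \cite{Gub08} says that each
element of $\tK_n(R[M])$ is killed by some iterate of a nontrivial dilation.
Corti\~nas, Haesemeyer, Walker and Weibel reproved it for fields of
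characteristic $0$ by $cdh$ descent \cite{toric}. More recently, Haesemeyer
and Henderson-Walshe \cite{HHW} showed that $K_2$-regular toric varieties are
smooth. For a general graded $\Q$-algebra, Weibel \cite{W87} had shown that
$K_n(S)/K_n(S_0)$ is a module over $S_0$. For cones over smooth varieties and
$n\le0$, finite-dimensionality was proved in \cite{cones}.

Our proof uses the comparison of $K$-theory with cyclic homology in
\cite{chsw} and \cite{chw}. By \cite[\S1]{cones}, that comparison exhibits
$K_n(S)/K_n(S_0)$ as the cokernel of a de Rham differential
$d:T_{n-1}\to T_n$ between two $S$-modules. As $d$ is not $S$-linear, its
cokernel inherits no action of $S$. We construct an $S$-linear operator
$\iota:T_n\to T_{n-1}$ whose kernel is a complement to the image of $d$.
It plays the part of contraction with the Euler vector field, and the identity
relating $\iota$ and $d$ is a version of the Cartan homotopy formula of
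Rinehart \cite{Rin} and Goodwillie \cite{Goo}.

Section \ref{sec:T} recalls the modules $T_n$ and proves the finiteness and
K\"unneth properties that we need. The operator $\iota$ and the module
structure are constructed in Section \ref{sec:graded}, and applied to monoid
rings in Section \ref{sec:monoid}. Section \ref{sec:cusp} works out the
structure for products of cusps, and uses them to rule out a natural one.

{\it Notations:}
Algebras are commutative and contain $\Q$, except in Remark \ref{rem:charp}.
The base field for $\oo$, $\Omega^*$, $HH$ and $HC$ is always $\Q$, and
schemes are separated and of finite type over $\Q$. An algebra is
\emph{ind-smooth} if it is a filtered colimit of smooth $\Q$-algebras.
Regular noetherian algebras are ind-smooth, by Popescu's theorem \cite{Pop}.
Monoids are written additively, $\gp(M)$ is the group generated by $M$, and
$e^a$ is the monomial corresponding to $a$.

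\section{The failure of $cdh$ descent for Hochschild homology}\label{sec:T}

Let $S$ be an algebra of finite type. We write $T_n(S)$ and $N_n(S)$ for the
$n$th homology groups of the mapping cones of
\[
HH(S)\to\bbH_\cdh(S,HH)\quad\text{and}\quad HC(S)\to\bbH_\cdh(S,HC),
\]
respectively. The first of these groups is studied in \cite{nk}. By
definition there is an exact sequence
\begin{equation}\label{seq:T}
\cdots\to HH_n(S)\to\bbH_\cdh^{-n}(S,HH)\to T_n(S)\to HH_{n-1}(S)\to\cdots.
\end{equation}
On schemes over $\Spec(S)$, the presheaf $HH$ takes values in complexes of
$S$-modules. Hence \eqref{seq:T} is a sequence of $S$-modules, and an algebra
map $\phi$ satisfies $\phi_*(sx)=\phi(s)\phi_*(x)$. Connes' periodicity
sequence gives a natural exact sequence
\begin{equation}\label{seq:SBI}
\cdots\to N_{n-1}(S)\xrightarrow{B}T_n(S)\xrightarrow{I}N_n(S)
\to N_{n-2}(S)\xrightarrow{B}T_{n-1}(S)\to\cdots.
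\end{equation}
We put $d=BI:T_n(S)\to T_{n+1}(S)$. This is the map induced by Connes'
operator on the Hochschild complex, and $d^2=0$.

For an arbitrary algebra $S$ we define $T_n(S)$ and $N_n(S)$ as the colimits
over the subalgebras of finite type. These functors commute with filtered
colimits, and \eqref{seq:SBI} remains exact.

Let $\mathcal F_K(S)$ be the homotopy fiber of the map from $K(S)$ to homotopy
$K$-theory $KH(S)$. We will use the following results of Corti\~nas,
Haesemeyer and Weibel \cite[1.6 and \S2]{chw}, which build on \cite{chsw}.

\begin{thm}\label{thm:chw}
\leavevmode
\begin{enumerate}
\item[(a)] There is a natural isomorphism $\pi_n\mathcal F_K(S)\cong N_n(S)$.
\item[(b)] For every scheme $X$, the map from Hochschild chains to differential
forms induces $\bbH_\cdh^{-n}(X,HH)\cong\bigoplus_pH_\cdh^{p-n}(X,\Omega^p)$.
\item[(c)] If $X$ is smooth then $H^q_\zar(X,\Omega^p)\cong H^q_\cdh(X,\Omega^p)$,
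and $HH(X)\to\bbH_\cdh(X,HH)$ is a quasi-isomorphism.
\end{enumerate}
\end{thm}

Part (a) passes from algebras of finite type to all algebras because $K$ and
$KH$ commute with filtered colimits. The next two lemmas are standard
consequences of resolution of singularities; compare \cite{nk}.

\begin{lem}\label{lem:finite}
Let $S$ be of finite type over $\Q$.
\begin{enumerate}
\item[(a)] Each $T_n(S)$ is a finitely generated $S$-module, and
$T_n(S)[1/f]\cong T_n(S[1/f])$ for $f\in S$.
\item[(b)] $T_n(S)=N_n(S)=0$ for $n<-\dim S$.
\item[(c)] $T_{n+1}(S)\cong HH_n(S)$ for $n>\dim S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be proper over $\Spec(S)$. We claim that $H^q_\cdh(X,\Omega^p)$ is
finitely generated over $S$, that it vanishes for $p>\dim X$, and that its
formation commutes with inverting $f$. For smooth $X$ this follows from
Theorem \ref{thm:chw}(c). In general we may suppose that $X$ is reduced, since
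$cdh$ cohomology ignores nilpotents. Choose a resolution $X'\to X$, which is an
isomorphism off a nowhere dense closed subscheme $Z$, and let $E$ be the
preimage of $Z$. The sequence
\[
H^{q-1}_\cdh(E,\Omega^p)\to H^q_\cdh(X,\Omega^p)\to
H^q_\cdh(X',\Omega^p)\oplus H^q_\cdh(Z,\Omega^p)\to H^q_\cdh(E,\Omega^p)
\]
is part of a long exact sequence of $S$-modules, which maps to the
corresponding sequence over $S[1/f]$. The claim follows by induction on
$\dim X$.

The module $HH_n(S)=\Tor_n^{S\oo S}(S,S)$ is also finitely generated, and
commutes with localization. So (a) follows from \eqref{seq:T} and
Theorem \ref{thm:chw}(b). If $n>\dim S$ then $\bbH_\cdh^{-n}(S,HH)=0$, because
only the terms with $p\ge n$ could contribute; this gives (c). Finally, $HH$
and $HC$ of an algebra vanish in negative degrees, and the $cdh$ cohomological
dimension of $\Spec(S)$ is at most $\dim S$ \cite{SV}. This gives (b).
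\end{proof}

Passing to colimits, we see that $T_n$ commutes with arbitrary localizations,
and that $T_n(S)$ is finitely generated if $S$ is essentially of finite type.

\begin{lem}\label{lem:kunneth}
For $R$ ind-smooth and $S$ arbitrary, there is an isomorphism of
$R\oo S$-modules
\[
\bigoplus\nolimits_{i\ge0}\Omega^i_R\oo T_{n-i}(S)\cong T_n(R\oo S),
\qquad \omega\oo x\mapsto\omega\times x,
\]
which is natural in $R$ and $S$, and is the identity for $R=\Q$. If
$\omega\in\Omega^i_R$, and $\omega'$ is a form on a second ind-smooth algebra,
then
\begin{equation}\label{eq:rules}
\omega\times(\omega'\times x)=(\omega\wedge\omega')\times x,\qquad
d(\omega\times x)=d\omega\times x+(-1)^i\omega\times dx.
\end{equation}
In particular, $T_n(R)=0$ for all $n$.
\end{lem}

\begin{proof}
First let $R$ be any algebra of finite type, and put $Y=\Spec(R)$. The shuffle
product is a quasi-isomorphism $HH(R)\oo HH(X)\to HH(Y\times X)$ of presheaves
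in $X$. The presheaf $X\mapsto\bbH_\cdh(Y\times X,HH)$ satisfies $cdh$ descent,
so the shuffle product extends to a map
\begin{equation}\label{eq:shuffle}
HH(R)\oo\bbH_\cdh(X,HH)\to\bbH_\cdh(Y\times X,HH).
\end{equation}
Taking cones, and then colimits, we obtain natural products
$HH_i(R)\oo T_{n-i}(S)\to T_n(R\oo S)$ for all algebras $R$ and $S$. On
Hochschild chains the shuffle product is $R\oo S$-linear and associative.
Connes' operator is a derivation for it up to the cyclic shuffle homotopy,
which is natural in both algebras \cite[\S\S4.2--4.3]{Lo}. These identities and
this homotopy are defined on presheaves, so they pass to $cdh$ hypercohomology
and to the cones. When $R$ is ind-smooth we have $HH_*(R)=\Omega^*_R$, with
its wedge product and de Rham differential, and \eqref{eq:rules} follows.

It remains to see that \eqref{eq:shuffle} is a quasi-isomorphism when $Y$ is
smooth. This holds for smooth $X$ by Theorem \ref{thm:chw}(c). Both sides
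ignore nilpotents and have Mayer--Vietoris sequences for abstract blow-ups of
$X$. So it holds for all $X$, by the induction used in Lemma \ref{lem:finite}.
The last assertion is the case $S=\Q$.
\end{proof}

\section{A module structure for graded algebras}\label{sec:graded}

For an $\N$-graded algebra $S$, let $\tK_n(S)$, $\tT_n(S)$ and $\tN_n(S)$ be
the kernels of the split surjections induced by $S\to S_0$ on $K_n$, $T_n$ and
$N_n$. Thus $\tK_n(S)\cong K_n(S)/K_n(S_0)$. The goal of this section is the
following theorem.

\begin{thm}\label{thm:graded}
Let $S=S_0\oplus S_1\oplus\cdots$ be a graded algebra. Then each $\tK_n(S)$ is
a positively graded $S$-module, in such a way that the following hold.
\begin{enumerate}
\item[(a)] There are exact sequences of graded $S$-modules
\[
0\to\tK_n(S)\to\tT_n(S)\to\tK_{n-1}(S)\to0.
\]
\item[(b)] If $S$ is essentially of finite type over $\Q$, then $\tK_n(S)$ is
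finitely generated.
\item[(c)] Let $\phi:S\to S'$ be an algebra map with
$\phi(S_j)\subseteq S'_{cj}$ for a fixed $c\ge1$. Then the induced map on
$\tK_n$ multiplies degrees by $c$, and $\phi_*(sx)=\phi(s)\phi_*(x)$.
\item[(d)] For $r\in S_0$, the endomorphism of $S$ which multiplies each $S_i$
by $r^i$ acts on $\tK_n(S)_j$ as multiplication by $r^j$.
\end{enumerate}
\end{thm}

Since $S_0$ is spanned by $j$th powers, (d) determines the action of $S_0$.
The endomorphisms in (d) are the ones underlying the Witt vector action of
\cite{W87}. The proof of the theorem is given after Proposition \ref{prop:coker}.

We begin with gradings. Let $G$ be a finitely generated free abelian group and
$S$ a $G$-graded algebra. Let $\nu:S\to\Q[G]\oo S$ send $s\in S_a$ to
$e^a\oo s$. Each $\chi\in\Hom(G,\Q^\times)$ gives an automorphism of $S$, which
multiplies $S_a$ by $\chi(a)$. Let $T_n(S)_a$ be the subspace on which every
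$\chi_*$ acts as $\chi(a)$.

\begin{lem}\label{lem:grading}
We have $T_n(S)=\bigoplus_{a\in G}T_n(S)_a$. This makes $T_n(S)$ a graded
$S$-module, and $d$ preserves degrees.
\end{lem}

\begin{proof}
Given $x\in T_n(S)$, let $\sum e^a\times x_a$ be the component of $\nu_*x$ in
$\Omega^0_{\Q[G]}\oo T_n(S)$. The automorphism $\chi$ is $\nu$ followed by
$\chi:\Q[G]\to\Q$, and the latter kills forms of positive degree. Hence
$\chi_*x=\sum\chi(a)x_a$, and in particular $x=\sum x_a$. From
$\chi_*\chi'_*=(\chi\chi')_*$ we get
$\sum\chi'(a)\chi_*x_a=\sum\chi'(a)\chi(a)x_a$ for all $\chi'$, so
$x_a\in T_n(S)_a$ by independence of characters. The remaining assertions hold
because $\chi_*$ is semilinear and commutes with $d$.
\end{proof}

If we coarsen the grading of $S$ along a homomorphism $G\to\Z$, it is clear
from the definition that the grading of $T_n(S)$ is coarsened in the same way.

Now take $G=\Z$ and write $\Q[G]=\Q[t,t^{-1}]$.

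\begin{prop}\label{prop:iota}
Let $S$ be $\Z$-graded. There is a unique homomorphism
$\iota:T_n(S)\to T_{n-1}(S)$ such that
\begin{equation}\label{eq:iota}
\nu_*x=t^j\times x+(t^j\dlog t)\times\iota x
\qquad\text{for } x\in T_n(S)_j.
\end{equation}
It is $S$-linear, it preserves degrees, and it satisfies
\[
\iota^2=0,\qquad (d\iota+\iota d)x=jx\quad\text{for }x\in T_n(S)_j.
\]
If $\phi:S\to S'$ multiplies degrees by $c$, then so does $\phi_*$, and
$\iota\phi_*=c\,\phi_*\iota$. If $R$ is ind-smooth and placed in degree $0$,
then $\iota(\omega\times x)=(-1)^i\omega\times\iota x$ for $\omega\in\Omega^i_R$.
\end{prop}

\begin{proof}
For $\lambda\in\Q^\times$, the following three maps $S\to\Q[t,t^{-1}]\oo S$
coincide: scaling $S$ by $\lambda$ and then applying $\nu$; applying $\nu$ and
then $t\mapsto\lambda t$; applying $\nu$ and then scaling the second factor.
By the first equality and Lemma \ref{lem:kunneth}, $\nu_*x$ has the form
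$t^j\times y+(t^j\dlog t)\times z$ for unique $y$ and $z$. Setting $t=1$ gives
$y=x$, and we define $\iota x=z$. By the second equality, $z$ has degree $j$.

If $s\in S_i$ then $\nu_*(sx)=(t^i\oo s)\nu_*x$, so $\iota(sx)=s\,\iota x$.

Next we compute $d\nu_*x=\nu_*dx$ in two ways. By \eqref{eq:rules}, the left
side is
\[
t^j\times dx+(t^j\dlog t)\times(jx-d\iota x).
\]
The right side is $t^j\times dx+(t^j\dlog t)\times\iota dx$. Hence
$d\iota x+\iota dx=jx$.

Let $\Delta(t)=t_1t_2$. The maps $(1\oo\nu)\nu$ and $(\Delta\oo1)\nu$ from $S$
to $\Q[t_1^{\pm1},t_2^{\pm1}]\oo S$ are equal. By \eqref{eq:rules}, the image
of $x$ under the first has component
\[
\bigl(t_1^jt_2^j\dlog t_1\wedge\dlog t_2\bigr)\times\iota^2x
\]
in $\Omega^2\oo T_{n-2}(S)$. Under the second this component is zero.
Thus $\iota^2=0$.

For the assertion about $\phi$, note that $\nu\phi$ is $\nu$ followed by the
map $t\mapsto t^c$ on the first factor and $\phi$ on the second. Therefore
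\[
\nu_*\phi_*x=t^{cj}\times\phi_*x+(c\,t^{cj}\dlog t)\times\phi_*\iota x.
\]
Finally, the coaction on $R\oo S$ is $1\oo\nu$ followed by the interchange of
$R$ and $\Q[t,t^{-1}]$. The last formula now follows from \eqref{eq:rules},
since $\omega\wedge\dlog t=(-1)^i\dlog t\wedge\omega$.
\end{proof}

\begin{lem}\label{lem:positive}
If $S$ is $\N$-graded, then $T_n(S)_j=0$ for $j<0$, the inclusion of $S_0$
identifies $T_n(S_0)$ with $T_n(S)_0$, and $\tT_n(S)=\bigoplus_{j>0}T_n(S)_j$.
\end{lem}

\begin{proof}
Here $\nu$ factors through $\Q[t]\oo S$. As $\Omega^*_{\Q[t]}$ injects into
$\Omega^*_{\Q[t,t^{-1}]}$, the element \eqref{eq:iota} lies in
$\Omega^*_{\Q[t]}\oo T_*(S)$. This forces $x=0$ if $j<0$, and $\iota x=0$ if
$j=0$. Setting $t=0$, we find that the retraction $S\to S_0\to S$ acts as the
identity on $T_n(S)_0$ and as zero on $T_n(S)_j$ for $j>0$.
\end{proof}

The next result is essentially contained in \cite[\S1]{cones}. We deduce it
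from Proposition \ref{prop:iota} in order to allow an arbitrary $S_0$.

\begin{prop}\label{pr:coker}\label{prop:coker}
For $\N$-graded $S$ there is an isomorphism
$\tK_n(S)\cong\tT_n(S)/d\tT_{n-1}(S)$, natural for all maps as in
Theorem \ref{thm:graded}(c).
\end{prop}

\begin{proof}
The map $\nu:S\to S[t]$ is a homotopy between the identity and the retraction
onto $S_0$. Hence $KH(S)\simeq KH(S_0)$ by \cite{WKH}, and
Theorem \ref{thm:chw}(a) gives $\tK_n(S)\cong\tN_n(S)$. The groups $\tT_*$ and
$\tN_*$ form a direct summand of the exact sequence \eqref{seq:SBI}. It
suffices to show that $I:\tT_n\to\tN_n$ is onto for all $n$, since its kernel
is then $B\tN_{n-1}=d\tT_{n-1}$.

As $S$ is the union of its finitely generated graded subalgebras, we may assume
that $S$ is of finite type. Then $\tN_n=0$ for $n\ll0$ by
Lemma \ref{lem:finite}(b), and we use induction on $n$. By \eqref{seq:SBI},
we must show that $B$ is injective on $\tN_{n-2}$. Suppose that $By=0$, and
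write $y=Ix$ by the inductive hypothesis. Then $dx=0$. Since $d\iota+\iota d$
is multiplication by $j$ in degree $j>0$, the complex $(\tT_*,d)$ is exact.
So $x=dx'$, and $y=IBIx'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
Let $E_n$ be the kernel of $\iota:\tT_n(S)\to\tT_{n-1}(S)$. By
Proposition \ref{prop:iota} it is a graded $S$-submodule of $T_n(S)$. We claim
that
\[
\tT_n(S)=d\tT_{n-1}(S)\oplus E_n.
\]
Indeed, if $x$ has degree $j>0$ then $jx=d\iota x+\iota dx$, and
$\iota dx\in E_n$ because $\iota^2=0$. If $x$ lies in both summands then
$dx=0$ and $\iota x=0$, so $jx=0$.

By Proposition \ref{prop:coker}, the map $I$ therefore induces an isomorphism
\begin{equation}\label{eq:KE}
E_n\cong\tK_n(S).
\end{equation}
We use it to define the grading and the module structure of $\tK_n(S)$.

If $x\in E_{n-1}$ has degree $j$ then $x=\iota(dx/j)$. So $\iota$ maps
$\tT_n(S)$ onto $E_{n-1}$, which proves (a). In the situation of (b), $E_n$ is
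a submodule of the finitely generated module $T_n(S)$ over the noetherian ring
$S$. In the situation of (c), the relation $\iota\phi_*=c\,\phi_*\iota$ shows
that the semilinear map $\phi_*:T_n(S)\to T_n(S')$ preserves the kernel of
$\iota$. By naturality of $I$, its restriction corresponds under \eqref{eq:KE}
to the map induced on $K$-theory.

For (d), the endomorphism in question is $\nu:S\to\Q[t]\oo S$ followed by the
$S$-algebra map $\epsilon$ with $\epsilon(t)=r$. If $x\in E_n$ has degree $j$
then $\nu_*x=t^j\cdot(1\times x)$. Since $\epsilon_*$ is semilinear and
$\epsilon_*(1\times x)=x$, this maps to $r^jx$.
\end{proof}

\begin{rem}\label{rem:multi}
Suppose that the $\N$-grading of $S$ is the coarsening of a $G$-grading. The
automorphisms $\chi\in\Hom(G,\Q^\times)$ commute with $\iota$, so $E_n$ is a
$G$-graded submodule of $T_n(S)$. Thus $\tK_n(S)$ is a $G$-graded module, and
$\tK_n(S)_a$ is the subgroup on which every $\chi_*$ acts as $\chi(a)$.
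\end{rem}

\begin{cor}\label{cor:support}
If $S$ is $\N$-graded and essentially of finite type over $\Q$, and $S_0$ is
regular, then the union of the supports of the modules $\tK_n(S)$ is the
singular locus of $\Spec(S)$.
\end{cor}

\begin{proof}
Here $T_n(S_0)=0$, so $\tT_n(S)=T_n(S)$. By Theorem \ref{thm:graded}(a) we may
replace the $\tK_n(S)$ by the $T_n(S)$. If $S_{\mathfrak p}$ is regular then
$T_n(S)_{\mathfrak p}=T_n(S_{\mathfrak p})$ vanishes by Lemma \ref{lem:kunneth}.

Otherwise $S_{\mathfrak p}$ is the local ring of an affine scheme $X$ at a
non-smooth point. After shrinking $X$, the minimal number $e$ of generators of
$\Omega^1_{S_{\mathfrak p}}$ exceeds $\dim X$. By Lemma \ref{lem:finite}(c),
$T_{e+1}(S_{\mathfrak p})\cong HH_e(S_{\mathfrak p})$, and this has the nonzero
summand $\Omega^e_{S_{\mathfrak p}}$.
\end{proof}

\begin{cor}\label{cor:hilbert}
Let $k$ be a finitely generated field of characteristic $0$, and let
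$S=k\oplus S_1\oplus\cdots$ be generated by homogeneous elements of positive
degrees $w_1,\dots,w_r$. For each $n$ there is a polynomial $P_n\in\Z[z]$ with
\[
\sum\nolimits_{j\ge1}\dim_k\tK_n(S)_j\,z^j
=\frac{P_n(z)}{(1-z^{w_1})\cdots(1-z^{w_r})}.
\]
The spaces $\tK_n(S)$ are finite-dimensional for all $n$ if and only if
$\Spec(S)$ is regular away from its vertex.
\end{cor}

\begin{proof}
The first assertion is the Hilbert--Serre theorem for the finitely generated
graded module $\tK_n(S)$. Such a module is finite-dimensional if and only if it
is supported at the vertex, so the second follows from
Corollary \ref{cor:support}.
\end{proof}

\section{Affine monoid rings}\label{sec:monoid}

In this section $M$ is a positive affine monoid, $G=\gp(M)$, and $C$ is the
cone spanned by $M$ in $G\oo_\Z\R$. Recall from \cite[Chapter 2]{BG} that the
seminormalization $\sn(M)$ consists of those $a\in C\cap G$ which lie in
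$\gp(M\cap F)$, where $F$ is the smallest face of $C$ containing $a$.

Fix a degree function on $M$. It makes $R[M]$ an $\N$-graded algebra with $R$
in degree $0$. By Theorem \ref{thm:graded} and Remark \ref{rem:multi}, each
$\tK_n(R[M])$ is then a $G$-graded $R[M]$-module.

\begin{thm}\label{thm:monoid}
Let $R$ be a regular noetherian ring containing $\Q$, and let $n\in\Z$.
\begin{enumerate}
\item[(a)] There is an isomorphism of $G$-graded $R[M]$-modules
\[
\tK_n(R[M])\cong\bigoplus\nolimits_{i=0}^{n+\dim C}
\Omega^i_R\oo\tK_{n-i}(\Q[M]).
\]
Only degrees in $\sn(M)\setminus\{0\}$ occur.
\item[(b)] $\tK_n(\Q[M])$ has a finite filtration by graded submodules, each
quotient of which is a copy of a face ring $\Q[M\cap F]$ generated in a degree
$a\notin\R F$.
\item[(c)] For $c\ge1$, the dilation $\theta_c:e^m\mapsto e^{cm}$ of $R[M]$
induces a $\theta_c$-semilinear endomorphism of $\tK_n(R[M])$, which sends
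degree $a$ to degree $ca$. There is a number $c_0=c_0(M,n)$ such that
$\tK_n(R[M])_{ca}=0$ for all $a\in G$ and $c>c_0$.
\item[(d)] The $R[M]$-modules $\tK_i(R[M])$ are finitely generated for all $i$
if and only if either $M$ is free or $\Omega^1_R$ is a finitely generated
$R$-module.
\end{enumerate}
\end{thm}

The position of the degrees is controlled by the following lemma. For each face
$F$ of $C$, choose a linear form $\ell_F:G\to\Z$ which is nonnegative on $C$ and
whose zero set in $C$ is $F$. Let $S_F$ be obtained from $\Q[M]$ by inverting
the monomials $e^m$ with $m\in M\cap F$.

\begin{lem}\label{lem:faces}
We have $T_n(\Q[M])_a=0$ unless $a\in\sn(M)\setminus\{0\}$, and
$T_n(S_F)_a=0$ unless $\ell_F(a)>0$.
\end{lem}

\begin{proof}
Every integral linear form which is nonnegative on $C$ gives an $\N$-grading of
$\Q[M]$, to which Lemma \ref{lem:positive} applies. If $a\notin C$, one such form
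is negative on $a$, so $T_n(\Q[M])_a=0$. If $a$ lies in a face $F$, the grading
by $\ell_F$ shows that $T_n(\Q[M])_a=T_n(\Q[M\cap F])_a$. The module
$T_n(\Q[M\cap F])$ is graded by $\gp(M\cap F)$, and it is zero if $F=0$. This
proves the first assertion.

The form $\ell_F$ also gives an $\N$-grading of $S_F$. Its degree $0$ part is
the Laurent polynomial ring $\Q[\gp(M\cap F)]$, on which $T_n$ vanishes. The
second assertion now follows from Lemma \ref{lem:positive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monoid}]
(a) By Lemma \ref{lem:kunneth}, $\tT_n(R[M])=T_n(R[M])$ is the direct sum of
the modules $\Omega^i_R\oo T_{n-i}(\Q[M])$. By Proposition \ref{prop:iota},
$\iota$ acts on the $i$th summand as $(-1)^i\oo\iota$. Taking kernels gives the
isomorphism. The range of summation comes from Lemma \ref{lem:finite}(b), and
the restriction on the degrees from Lemma \ref{lem:faces}.

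(b) By Theorem \ref{thm:graded}(b), the $G$-graded module $\tK_n(\Q[M])$ is
finitely generated. It therefore has a finite graded filtration whose quotients
are shifts of rings $\Q[M]/\mathfrak p$, with $\mathfrak p$ a $G$-graded prime
ideal. These rings are exactly the face rings $\Q[M\cap F]$; see
\cite[Chapter 4]{BG}.

Consider one such quotient, generated in degree $a$. It is a graded subquotient
of $T_n(\Q[M])$. Its tensor product with $S_F$ is thus a graded subquotient of
$T_n(S_F)$, by Lemma \ref{lem:finite}(a). This tensor product is a copy of
$\Q[\gp(M\cap F)]$ and is nonzero in degree $a$. By Lemma \ref{lem:faces} we
have $\ell_F(a)>0$, and so $a\notin\R F$.

(c) Semilinearity is Theorem \ref{thm:graded}(c). Since
$\chi\theta_c=\theta_c\chi^c$ for all $\chi\in\Hom(G,\Q^\times)$, degree $a$ is
sent to degree $ca$.

By (a) and (b), there are finitely many pairs $(a_h,F_h)$, independent of $R$,
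such that $\ell_{F_h}(a_h)>0$ and every degree occurring in $\tK_n(R[M])$ lies
in some $a_h+F_h$. Let $c_0$ be an upper bound for the integers
$\ell_{F_h}(a_h)$. If $ca\in a_h+F_h$ then
$c\,\ell_{F_h}(a)=\ell_{F_h}(a_h)$, which forces $c\le c_0$.

(d) If $M$ is free then $R[M]$ is regular and all the modules vanish. If
$\Omega^1_R$ is finitely generated then so is each $\Omega^i_R$, and we conclude
by (a) and (b).

Conversely, suppose that $M$ is not free. Then $M$ needs more than $\dim C$
generators, so $\Q[M]$ is singular at the ideal $\mathfrak m$ spanned by the
$e^m$ with $m\ne0$. By Corollary \ref{cor:support}, some
$E=\tK_i(\Q[M])$ is nonzero, and so is the vector space $E/\mathfrak mE$.
By (a), $\Omega^1_R\oo E$ is a summand of $\tK_{i+1}(R[M])$. If it is finitely
generated over $R[M]$, then $\Omega^1_R\oo(E/\mathfrak mE)$ is finitely
generated over $R$, and hence so is $\Omega^1_R$.
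\end{proof}

\begin{rem}\label{rem:charp}
The assumption that $R$ contains $\Q$ is needed even for the existence of a
module structure. By the conductor square, $\Pic(\mathbb F_2[x^3,x^4,x^5])$ is
the group of units of $\mathbb F_2[x]/(x^3)$, which is cyclic of order $4$.
So $\tK_0$ of this monoid ring is not an $\mathbb F_2$-vector space.
\end{rem}

\section{Products of cusps}\label{sec:cusp}

Let $P=\{0,2,3,\dots\}$ be the monoid of the cusp, and let $M\subseteq\N^r$ be a
product of copies of $P$ and $\N$. We call $a\in\N^r$ a \emph{gap} of $M$ if all
its coordinates are positive and $a\notin M$.

\begin{lem}\label{lem:gap}
If $a$ is a gap of $M$ then $T_n(\Q[M])_a\cong(\Omega^n_{\Q[\N^r]})_a$ and
$\tK_1(\Q[M])_a\cong\Q^r/\Q a$. A homomorphism between two such monoids which
takes a gap to a gap acts on these quotients through its linear extension.
\end{lem}

\begin{proof}
Normalizing one factor $P$ is an abstract blow-up whose exceptional fiber agrees
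with its center up to nilpotents. So it does not change $cdh$ cohomology, and
Theorem \ref{thm:chw} gives $\bbH_\cdh^{-n}(\Q[M],HH)\cong\Omega^n_{\Q[\N^r]}$.
The Hochschild complex of $\Q[M]$ is graded by $M$, so it vanishes in degree $a$.
The first isomorphism now follows from \eqref{seq:T}. It is natural and
compatible with $d$.

Logarithmic forms identify $(\Omega^n_{\Q[\N^r]})_a$ with $\Lambda^n\Q^r$, and
$d$ with the wedge product with $a$. Now apply Proposition \ref{prop:coker}.
\end{proof}

\begin{ex}\label{ex:cylinder}
Let $M=P\times\N$, so that $\Q[M]=\Q[x^2,x^3,y]$, and give $x$ and $y$ the
degrees $u,v>0$. The gaps are the $(1,j)$ with $j\ge1$, and
$\tK_1(\Q[M])_{(1,j)}$ is spanned by the class $\kappa_j$ of $xy^j\dlog y$.
On differential forms, \eqref{eq:iota} says that $\iota$ is contraction with
$ux\partial_x+vy\partial_y$. Its kernel in degree $(1,j)$ is spanned by
$xy^j(u\dlog y-v\dlog x)$, whose class is $(u+jv)\kappa_j$. Hence
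\[
y\cdot\kappa_j=\frac{u+(j+1)v}{u+jv}\,\kappa_{j+1}.
\]
Thus $\kappa_1$ generates all the $\kappa_j$, and the action of $y$ depends on
the degree function.
\end{ex}

No other construction can eliminate this dependence.

\begin{prop}\label{prop:nonnatural}
It is impossible to make $\tK_1(\Q[M])$ into a $\gp(M)$-graded $\Q[M]$-module,
for every positive affine monoid $M$, so that all homomorphisms of monoids
induce semilinear maps.
\end{prop}

\begin{proof}
Suppose given such structures. Let $M$ be one of $P\times P$, $P\times\N$ and
$\N\times P$, and let $a$ be a gap of $M$. Let $i:M\to M\times\N$ and
$p:M\times\N\to M$ be the inclusion and the projection, and put
$z=e^{(0,0,1)}$. By Lemma \ref{lem:gap}, the rule
$\sigma(\alpha)=z\cdot i_*\alpha$ is a homomorphism
\[
\sigma:\Q^2/\Q a\to\Q^3/\Q(a,1)\cong\Q^2,
\]
where the last isomorphism is inverse to $w\mapsto(w,0)$. Since $p(z)=1$, we have
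$p_*\sigma(\alpha)=\alpha$. Thus the image of $\sigma$ is a line $L(M,a)$ in
$\Q^2$ other than $\Q a$. If $\phi:M\to M'$ is an injective homomorphism between
two of these monoids, and $\phi(a)$ is a gap, then semilinearity for
$\phi\times1$ gives
\[
\phi\bigl(L(M,a)\bigr)=L(M',\phi(a)).
\]

Take $a=(1,1)$. The endomorphisms $(\xi,\eta)\mapsto(\xi,\xi+\eta)$ and
$(\xi,\eta)\mapsto(\xi,2\eta)$ of $P\times\N$ both send $a$ to the gap $(1,2)$.
If $(\xi,\eta)$ spans $L(P\times\N,a)$, its two images must be proportional, so
$\xi(\eta-\xi)=0$. As $\xi\ne\eta$, we get $L(P\times\N,a)=\Q(0,1)$. By symmetry,
$L(\N\times P,a)=\Q(1,0)$. But the two inclusions of $P\times P$ show that both
lines equal $L(P\times P,a)$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} W. Bruns and J. Gubeladze,
\emph{Polytopes, rings, and $K$-theory}, Springer, 2009.

\bibitem{chsw} G. Corti\~nas, C. Haesemeyer, M. Schlichting and C. Weibel,
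Cyclic homology, $cdh$-cohomology and negative $K$-theory,
\emph{Ann. of Math.} 167 (2008), 549--573.

\bibitem{chw} G. Corti\~nas, C. Haesemeyer and C. Weibel,
$K$-regularity, $cdh$-fibrant Hochschild homology, and a conjecture of Vorst,
\emph{J. Amer. Math. Soc.} 21 (2008), 547--561.

\bibitem{toric} G. Corti\~nas, C. Haesemeyer, M. Walker and C. Weibel,
The $K$-theory of toric varieties,
\emph{Trans. Amer. Math. Soc.} 361 (2009), 3325--3341.

\bibitem{nk} G. Corti\~nas, C. Haesemeyer, M. Walker and C. Weibel,
Bass' $NK$ groups and $cdh$-fibrant Hochschild homology,
\emph{Invent. Math.} 181 (2010), 421--448.

\bibitem{cones} G. Corti\~nas, C. Haesemeyer, M. Walker and C. Weibel,
$K$-theory of cones of smooth varieties,
\emph{J. Algebraic Geom.} 22 (2013), 13--34.

\bibitem{Goo} T. Goodwillie,
Cyclic homology, derivations, and the free loopspace,
\emph{Topology} 24 (1985), 187--215.

\bibitem{Gub88} J. Gubeladze,
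The Anderson conjecture and a maximal class of monoids over which projective
modules are free, \emph{Mat. Sb.} 135 (1988), 169--185.

\bibitem{Gub95} J. Gubeladze,
Nontriviality of $SK_1(R[M])$,
\emph{J. Pure Appl. Algebra} 104 (1995), 169--190.

\bibitem{Gub05} J. Gubeladze,
The nilpotence conjecture in $K$-theory of toric varieties,
\emph{Invent. Math.} 160 (2005), 173--216.

\bibitem{Gub08} J. Gubeladze,
Global coefficient ring in the nilpotence conjecture,
\emph{Proc. Amer. Math. Soc.} 136 (2008), 499--503.

\bibitem{Gub14} J. Gubeladze,
$K$-theory of toric varieties revisited,
\emph{J. Homotopy Relat. Struct.} 9 (2014), 9--23.

\bibitem{HHW} C. Haesemeyer and G. Henderson-Walshe,
$K_2$-regularity is equivalent to smoothness for toric varieties,
arXiv:2608.27761.

\bibitem{Lo} J.-L. Loday,
\emph{Cyclic homology}, Grundlehren Math. Wiss. 301, Springer, 1992.

\bibitem{Pop} D. Popescu,
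General N\'eron desingularization and approximation,
\emph{Nagoya Math. J.} 104 (1986), 85--115.

\bibitem{Rin} G. Rinehart,
Differential forms on general commutative algebras,
\emph{Trans. Amer. Math. Soc.} 108 (1963), 195--222.

\bibitem{Sr} V. Srinivas,
$K_1$ of the cone over a curve,
\emph{J. Reine Angew. Math.} 381 (1987), 37--50.

\bibitem{SV} A. Suslin and V. Voevodsky,
Bloch--Kato conjecture and motivic cohomology with finite coefficients,
in \emph{The arithmetic and geometry of algebraic cycles}, Kluwer, 2000,
117--189.

\bibitem{W87} C. Weibel,
Module structures on the $K$-theory of graded rings,
\emph{J. Algebra} 105 (1987), 465--483.

\bibitem{WKH} C. Weibel,
Homotopy algebraic $K$-theory,
\emph{Contemp. Math.} 83 (1989), 461--488.

\end{thebibliography}

\end{document}
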